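\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal Quantization of Log-Concave Distributions: Number of Bins and the High-Resolution Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the high-resolution formula of Panter, Dite and Zador bounds the least mean squared error $D_N$ of a quantizer for every finite number $N$ of bins. For scalar sources, we prove that it does whenever $f^{-2/3}$ is convex, where $f$ is the source density. This covers all log-concave sources, and the exponent $-2/3$ is sharp. For the standard Gaussian source it gives $\sup_N N^2D_N=\sqrt3\pi/2$, as conjectured by Luschgy and Pag\`es. Moreover, we prove that the Gaussian sequence $N^2D_N$ is strictly increasing, a property that log-concavity alone does not imply. In contrast, the bound fails in the plane: for the two-dimensional standard Gaussian source and all large $N$, the product $ND_N$ exceeds its limit by at least a constant times $N^{-2/3}$.
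\end{abstract}

\begin{IEEEkeywords}
Optimal quantization, Lloyd--Max quantizer, log-concave density, Panter--Dite formula, Zador's theorem.
\end{IEEEkeywords}

\section{Introduction}

The distortion of an optimal quantizer is rarely available in closed form. Designers therefore rely on high-resolution theory, which describes its limiting behavior as the number of bins grows \cite{PD,Zador,GN}. For a Gaussian sample, this theory predicts a distortion of $(\sqrt3\pi/2)N^{-2}$ with $N$ bins. The numerical tables of Lloyd \cite{Lloyd} and Max \cite{Max} lie below the prediction and approach it monotonically. A limit theorem, however, gives no guarantee at a particular $N$. This paper determines whether the pattern in the tables persists, and whether it carries over to two dimensions.

\subsection{Problem Definition}

We consider three questions.

\subsubsection{Finite-Rate Bound}
Is the high-resolution formula an upper bound for every number of bins? For the scalar Gaussian source, Luschgy and Pag\`es conjectured that it is. The question arose in their work on quantization of Gaussian processes, where the number of bins varies from one coordinate to the next, so that a bound uniform in $N$ is needed \cite{LP,LPW}.

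\subsubsection{Monotonicity in the Number of Bins}
Additional bins reduce the distortion. Do they always reduce it more slowly than the high-resolution formula predicts? This is stronger than the first property, and it requires a sharp comparison of the optimal quantizers with $N$ and $N+1$ bins.

\subsubsection{Higher Dimensions}
The block quantizers of \cite{LP,LPW} lead to the same questions for Gaussian vectors. Do the scalar answers remain valid?

\subsection{Preliminaries}

For a random vector $X\in\R^d$ with density $f$, let
\[
D_N=\inf_{y_1,\dots,y_N\in\R^d}\E\Big[\min_i|X-y_i|^2\Big].
\]
When $d=1$, the bins of an optimal quantizer are intervals with edges $m_0<\dots<m_N$. Its reconstruction values $u_j$ satisfy the centroid and nearest neighbor conditions
\begin{equation}\label{eq:LM}
u_j=\E[X\mid m_{j-1}<X<m_j],\qquad m_j=\frac{u_j+u_{j+1}}2 .
\end{equation}
The cost of a bin $(a,b)$ with centroid $u$ is $c(a,b)=\int_a^b(x-u)^2f(x)\,dx$, and $D_N$ is the least total cost of a partition into $N$ intervals. We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function.

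\begin{definition}
For the standard Gaussian source on $\R^d$, let
\[
Q(d)=\lim_{N\to\infty}N^{2/d}D_N,\qquad C(d)=\sup_{N\ge1}N^{2/d}D_N .
\]
\end{definition}

In this notation, the conjecture is that $C(1)=Q(1)$. The second question is whether $N^2D_N$ is increasing, and the third is whether $C(d)=Q(d)$ for $d\ge2$.

\subsection{Related Literature}

Accounts of high-resolution theory can be found in \cite{GN,GL}. Pierce's lemma \cite{Pierce} bounds $N^2D_N$ uniformly in $N$, but not with the limiting constant. For one bin and a symmetric log-concave density, the finite-rate bound is a comparison between variance and R\'enyi entropy of the kind proved by Madiman, Nayar and Tkocz \cite{MNT}. Recent finite-$N$ work on Gaussian vectors includes the determination of the optimal three-point quantizer \cite{GouLong} and the analysis of random codebooks \cite{PZ}. We are not aware of an earlier proof of $C(1)=Q(1)$, or of a decision of $C(d)=Q(d)$ in any dimension.

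A comparison similar to ours appears in the work of Kaz{\i}kl{\i}, Sar{\i}ta\c{s}, Gezici, Linder and Y\"uksel on cheap talk \cite{KSGLY}. They compare equilibria with $N+1$ and $N$ bins by sliding the edges until one bin disappears. The motion is controlled by the fact that a centroid of a log-concave density moves more slowly than the edges of its bin. This gives the sign of the change in cost. To obtain its sharp size, we slide the edges in the companded coordinate, and every bin is made to disappear in turn. The resulting inequalities are then averaged, as in Fekete's argument for the transfinite diameter \cite{Fekete}. The change of variables we use is a Liouville transformation. Its coordinate and potential are, up to normalization and sign, the affine arc length and affine curvature that occur in polygonal approximation \cite{MV,Ludwig}.

The planar result needs different tools. It rests on the moment theorem of Fejes T\'oth \cite{FT}, whose stability was studied by Gruber \cite{Gruber} and by Bourne, Peletier and Theil \cite{BPT}. We use Euler's formula in the manner of \cite{BPT}. The underlying obstruction is familiar in physics: a hexagonal crystal cannot follow a density profile without strain or defects unless the logarithm of the profile is harmonic \cite{KS}.

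\subsection{Contributions}

\begin{enumerate}[(i)]
\item We prove that the Panter--Dite formula is an upper bound for every $N$ when $f^{-2/3}$ is convex, and in particular for log-concave sources (Theorem~\ref{thm:bound}). This establishes $C(1)=Q(1)$ (Corollary~\ref{cor:LP}).
\item For the scalar Gaussian source, we prove that $N^2D_N$ is strictly increasing, and we give a sharper explicit bound (Theorem~\ref{thm:mono}).
\item We show that the exponent in (i) is optimal (Remark~\ref{rem:sharp}) and that (ii) fails for some log-concave sources (Example~\ref{ex}).
\item We prove that $C(2)>Q(2)$, with a polynomial lower bound on the excess (Theorem~\ref{thm:plane}).
\end{enumerate}

\section{Some Relevant Prior Results}

We use three known results. The first identifies the limit.

\begin{theorem}[Zador, Bucklew and Wise; see {\cite{GL}}]\label{thm:zador}
If $X$ has density $f$ and $\E|X|^{2+\epsilon}<\infty$ for some $\epsilon>0$, then
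\[
N^{2/d}D_N\to J_d\Big(\int f^{d/(d+2)}\Big)^{(d+2)/d},
\]
where $J_1=1/12$ and $J_2=5/(18\sqrt3)$.
\end{theorem}

In particular, $Q(1)=\sqrt3\pi/2$ and $Q(2)=8\pi J_2$. The second result concerns the structure of scalar quantizers.

\begin{theorem}[\cite{Fleischer,Kieffer}; see also \cite{KSGLY}]\label{thm:unique}
For a log-concave density and each $N$, the conditions \eqref{eq:LM} have exactly one solution, which is the optimal quantizer. Moreover, $\E[X\mid X>y]-y$ is nonincreasing in $y$.
\end{theorem}

It follows that the optimal quantizer of a symmetric log-concave source is symmetric. The third result bounds the cost of a planar bin.

\begin{theorem}[Fejes T\'oth \cite{FT}]\label{thm:FT}
A convex $n$-gon $P$ of area $|P|$ satisfies
\[
\int_P|\xi|^2\,d\xi\ge G_n|P|^2,\qquad G_n=\frac1{2n}\Big(\cot\frac\pi n+\frac13\tan\frac\pi n\Big),
\]
with equality only if $P$ is regular and centered at the origin.
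\end{theorem}

Note that $G_6=J_2$ and that $G_n$ decreases to $1/(2\pi)$.

\section{Optimal Quantizers for Sources with Log-Concave Distributions}

The finite-rate bound holds under a condition weaker than log-concavity.

\begin{theorem}\label{thm:bound}
Let $f$ be a density that is positive on an open interval and zero outside it. If $f^{-2/3}$ is convex on that interval, then
\begin{equation}\label{eq:PD}
D_N\le\frac1{12N^2}\Big(\int f^{1/3}\Big)^3\qquad\text{for every }N\ge1 .
\end{equation}
The bound is achieved by the companding partition, whose bins carry equal parts of $\int f^{1/3}$, together with its centroids.
\end{theorem}
\begin{proof}
See Section~\ref{pf:bound}.
\end{proof}

A log-convex function is convex, so Theorem~\ref{thm:bound} applies to every log-concave density. It also applies to Student and Pareto densities of finite variance. Combining it with Theorem~\ref{thm:zador} gives the following.

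\begin{corollary}\label{cor:LP}
For every log-concave source, $\sup_NN^2D_N=\lim_NN^2D_N$. In particular, $C(1)=Q(1)=\sqrt3\pi/2$.
\end{corollary}

\begin{remark}\label{rem:sharp}
For $p<-2/3$, convexity of $f^p$ does not imply \eqref{eq:PD}. Take $f$ proportional to $x^{1/p}$ on $(1,2)$. Then $f^p$ is linear and $f^{-2/3}$ is strictly concave. The potential $k$ in Section~\ref{pf:bound} is negative, so \eqref{eq:deficit} and Jensen's inequality show that \eqref{eq:PD} fails for every $N$.
\end{remark}

The convergence in Corollary~\ref{cor:LP} need not be monotone.

\begin{example}\label{ex}
Let $f$ be proportional to $e^{-\epsilon|x|}$ on $(-1,1)$, with $\epsilon>0$ small, and let $Q=\lim_NN^2D_N$. The potential in \eqref{eq:deficit} consists of an atom of order $\epsilon$ at the midpoint and a density of order $\epsilon^2$. By symmetry, the optimal two-bin quantizer has its edge at the atom, so $4D_2=Q-O(\epsilon^2)$. The companding partition with three bins has the atom at the center of a bin, so $9D_3\le Q-c\epsilon$ for some $c>0$. Hence $9D_3<4D_2$.
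\end{example}

\section{Optimal Quantizers for Gaussian Sources: Scalar and Planar Cases}

\subsection{Scalar Gaussian Distribution}

For the Gaussian source, the convergence is monotone from the first term on.

\begin{theorem}\label{thm:mono}
For the standard Gaussian source on $\R$ and every $N\ge1$, the following hold:
\begin{enumerate}[(i)]
\item $N^2D_N<(N+1)^2D_{N+1}$.
\item $D_N\le\dfrac{\sqrt3\pi}2\Big(N+\dfrac{\sqrt5-1}2\Big)^{-2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{pf:mono}.
\end{proof}

\begin{remark}
At rate $\log_2N$, the Gaussian distortion-rate function equals $N^{-2}$. Thus the loss of Lloyd--Max quantization relative to Shannon's limit increases strictly with the rate, from $0$ dB toward $4.35$ dB. Also $D_{2N}>D_N/4$, so an extra bit always gains less than a factor of four.
\end{remark}

\subsection{Planar Gaussian Distribution}

In two dimensions, the limit is eventually approached from the other side.

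\begin{theorem}\label{thm:plane}
There are constants $c>0$ and $N_0$ such that the standard Gaussian source on $\R^2$ satisfies
\[
ND_N\ge Q(2)+cN^{-2/3}\qquad\text{for all }N\ge N_0 .
\]
Consequently $C(2)>Q(2)$, and $ND_N$ is not increasing.
\end{theorem}
\begin{proof}
See Section~\ref{pf:plane}.
\end{proof}

\begin{remark}
In both dimensions, the variation of the density within the bins can save distortion. In the plane, this saving is worth at most $O(\log^2N)$ codepoints. A codebook that follows the optimal point density must also depart from the hexagonal pattern, and this costs at least of the order of $N^{1/3}$ codepoints. The second effect has no scalar counterpart.
\end{remark}

\section{Concluding Remarks}

The high-resolution formula has been shown to bound the distortion of every log-concave scalar source at every rate, which proves the conjecture of Luschgy and Pag\`es. For the scalar Gaussian source the normalized distortion is strictly increasing. In the plane, both statements are false for the Gaussian source. We have not determined the exact order of the planar excess, and our proof gives no explicit value of $N_0$. Whether $C(d)=Q(d)$ for $d\ge3$ remains open.

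\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:bound}}\label{pf:bound}

Put $w=f^{1/3}$, $g=w^{-2}$ and $L=\int w$. We may assume $L<\infty$. The companded coordinate is
\[
t(x)=\frac1L\int_{-\infty}^xw\in[0,1].
\]
Let $[a,b]$ be a compact bin inside the support, with centroid $u$, and let $I=[t(a),t(b)]$. The function $S(x)=\int_a^x(u-y)f(y)\,dy$ is nonnegative and vanishes at $a$ and $b$. Integration by parts gives $c(a,b)=\int_a^bS$.

Define $\psi=\psi_I$ on $I$ by $\psi(t(x))=S(x)/(L^2w(x))$. Primes on $\psi$ denote derivatives in $t$, and primes on $g$ and $w$ denote derivatives in $x$. Since $dt=w\,dx/L$,
\begin{equation}\label{eq:T}
c(a,b)=L^3T(I),\qquad T(I):=\int_I\psi\,dt,
\end{equation}
and
\begin{equation}\label{eq:slope}
\psi'=\frac1L\Big(w\,(u-x)+\frac12Sg'\Big).
\end{equation}
On differentiating again, the terms $w'(u-x)$ and $\frac12(u-x)fg'$ cancel. We obtain
\begin{equation}\label{eq:ode}
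-\psi''+k\psi=1,\qquad k:=\tfrac12L^2g'',
\end{equation}
with $\psi=0$ at both ends of $I$. If $g$ is merely convex, then $g'$ has locally bounded variation. The calculation then holds in the sense of distributions, with $k\,dt$ the image of the nonnegative measure $\frac12Lw\,dg'$.

Let $\chi_I(t)=\frac12(t-t(a))(t(b)-t)$, so that $-\chi_I''=1$ and $\int\chi_I=|I|^3/12$. Multiplying \eqref{eq:ode} by $\chi_I$ and integrating by parts gives
\begin{equation}\label{eq:deficit}
T(I)=\frac{|I|^3}{12}-\int_I\chi_I\,\psi\,k\,dt .
\end{equation}
As $k\ge0$, we conclude that $c(a,b)\le L^3|I|^3/12$. This extends to bins that reach an end of the support, by monotone convergence in the numerator and denominator of
\[
c(a,b)=\frac{\int_a^b\int_a^b(x-y)^2f(x)f(y)\,dx\,dy}{2\int_a^bf}.
\]
Summing over $N$ bins with $|I|=1/N$ proves \eqref{eq:PD}. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:mono}}\label{pf:mono}

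We keep the notation of Section~\ref{pf:bound} and identify each bin with its image in $[0,1]$. For the Gaussian density, with $z=x/\sqrt3$,
\[
t=\Phi(z),\qquad L^3=6\sqrt3\pi,\qquad k(t)=\frac{1+2z^2}{\varphi(z)^2}.
\]
The potential $k$ is symmetric about $1/2$ and decreasing on $(0,1/2]$. At the infinite end of an unbounded bin we have $S=O(f)$, so $\psi$, $\psi'$ and $k\psi^2$ all tend to zero there. Hence \eqref{eq:T}--\eqref{eq:ode} hold for every bin, and
\begin{equation}\label{eq:energy}
T(I)=\int_I\psi'^2+E(I),\qquad E(I):=\int_Ik\psi^2 .
\end{equation}
We first establish three lemmas, on the potential, on a single bin, and on the optimal partition.

\begin{lemma}\label{lem:k}
Let $h(t)=t^2k(t)$. Then:
\begin{enumerate}[(i)]
\item $h\ge1$ on $(0,1)$, and $h\le2$ on $(0,1/2]$.
\item $t^{2/7}h(t)$ is nondecreasing on $(0,1)$.
\item $t(1-t)k(t)$ is nonincreasing on $(0,1/2]$.
\end{enumerate}
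\end{lemma}

\begin{proof}
Let $M(y)=(1-\Phi(y))/\varphi(y)$. With $y=-z$ and $v=2y^2$, we have $h=(1+v)M(y)^2$. For the functions $B$ used below, $\varphi B$ vanishes at infinity and $-(\varphi B)'=\varphi\,(yB-B')$. Therefore $yB-B'\ge1$ on $[y_0,\infty)$ implies $M\le B$ there, and likewise with both inequalities reversed.

(i) For $B=(1+v)^{-1/2}$ and $y\ge0$, the quantity $yB-B'$ is nonnegative and
\[
(yB-B')^2=\frac{v(3+v)^2}{2(1+v)^3}.
\]
This is at most $1$, because $2(1+v)^3-v(3+v)^2=(v-1)^2(v+2)$. So $h\ge1$ on $(0,1/2]$. For $t>1/2$, use $h(t)\ge h(1-t)$.

The same expression is at least $1/2$ when $3v^2+6v\ge1$, which holds for $v\ge1/6$. Comparison with $\sqrt2B$ gives $h\le2$ in that range. For $v\le1/6$, we have $h\le\frac76M(0)^2=\frac{7\pi}{12}<2$.

(ii) Differentiation gives
\[
\frac{d\log h}{d\log t}=2-2yM(y)\frac{3+v}{1+v}.
\]
This is positive for $y\le0$. For $y>0$, we must show that $M\le B:=\frac87\frac{1+v}{y(3+v)}$. Now
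\[
yB-B'=\frac87\Big(1-\frac{6(v-1)}{v(3+v)^2}\Big).
\]
This is at least $1$, since
\[
v(3+v)^2-48(v-1)=(v-2)^2(v+10)-3(v-2)+2\ge10(v-2)^2-3(v-2)+2>0 .
\]

(iii) We have $t(1-t)k(t)=(1+v)M(y)M(-y)$. Let $\lambda(y)=1/M(y)=\E[X\mid X>y]$. Then
\[
\frac d{dy}\log\big(M(y)M(-y)\big)=2y-\big(\lambda(y)-\lambda(-y)\big).
\]
This is nonnegative for $y\ge0$, because the centroid $\lambda$ moves no faster than the edge (Theorem~\ref{thm:unique}).
\end{proof}

Let $\beta=(1+\sqrt5)/2$ and $\alpha=1/(3(\beta+1)^2)<0.0487$.

\begin{lemma}\label{lem:bin}
Let $I$ be a bin of length $\Delta$, and write $T=T(I)$.
\begin{enumerate}[(i)]
\item We have $\psi\le\Delta^2/8$, and $|\psi'|\le\Delta/2$ at both ends. Also, $E(I)\le T-12T^2/\Delta^3\le\Delta^3/48$.
\item If $k\le\omega^2$ on $I$, then $|\psi'|\ge\omega^{-1}\tanh(\omega\Delta/2)$ at both ends, and $T\ge\Delta^3/(12+1.2\,\omega^2\Delta^2)$.
\item If $I=[0,\Delta]$, then $T\le\alpha\Delta^3$. If also $\Delta\le1/2$, then $\Delta/3\le|\psi'(\Delta)|\le(2-\beta)\Delta$.
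\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\psi_1,\psi_2\ge0$ solve \eqref{eq:ode} with zero boundary values for potentials $0\le k_1\le k_2$. Then $\psi_2-\psi_1$ is convex wherever it is positive, so $\psi_2\le\psi_1$. The absolute slopes at the ends are ordered in the same way.

Comparison with the constant potentials $0$ and $\omega^2$ gives the pointwise claims in (i) and (ii). For (iii), use Lemma~\ref{lem:k}(i). The solutions on $[0,\Delta]$ for the potentials $1/t^2$ and $2/t^2$ are, respectively,
\[
\Delta^{2-\beta}t^\beta-t^2\qquad\text{and}\qquad\tfrac13t^2\log(\Delta/t).
\]
The first has integral $\alpha\Delta^3$.

Next, $T=\int\psi'\chi_I'$ and $\int\chi_I'^2=\Delta^3/12$. The Cauchy--Schwarz inequality gives $\int\psi'^2\ge12T^2/\Delta^3$, and \eqref{eq:energy} then bounds $E(I)$. Finally, $\Delta^3/12=\int(\chi_I'\psi'+k\chi_I\psi)$ and $\int\chi_I^2=\Delta^5/120$. Hence
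\[
\Big(\frac{\Delta^3}{12}\Big)^2\le T\Big(\frac{\Delta^3}{12}+\frac{\omega^2\Delta^5}{120}\Big),
\]
which completes (ii).
\end{proof}

Part (ii) of the theorem follows at once. For $N\ge2$, put $\ell=1/(N+\beta-1)$. Take two end bins of length $(\beta+1)\ell/2$ and $N-2$ interior bins of length $\ell$. By Lemma~\ref{lem:bin}(iii) and \eqref{eq:deficit}, the total cost is at most
\[
L^3\Big(\frac{(\beta+1)\ell^3}{12}+\frac{(N-2)\ell^3}{12}\Big)=\frac{\sqrt3\pi}2\,\ell^2 .
\]
For $N=1$, both parts are checked directly from $D_1=1$ and $D_2=1-2/\pi$.

To prove (i), let $n=N+1\ge3$. Let $I_j=[t_{j-1},t_j]$, $1\le j\le n$, be the bins of the optimal $n$-bin quantizer. Write $\Delta_j$, $T_j$ and $E_j$ for the corresponding quantities, and let $\psi$ equal $\psi_{I_j}$ on $I_j$. The partition is symmetric about $1/2$. By \eqref{eq:slope}, the nearest neighbor condition says that $|\psi'|$ has the same value $\sigma_j$ on both sides of $t_j$, for $1\le j<n$.

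\begin{lemma}\label{lem:len}
We have $\Delta_2\ge\frac23\Delta_1$, $T_2\ge0.0726\,\Delta_2^3$, and $\Delta_j\le\Delta_1$ for all $j$.
\end{lemma}

\begin{proof}
Since $\Delta_1\le1/2$, Lemma~\ref{lem:bin}(iii) gives $\Delta_1/3\le\sigma_1\le0.382\,\Delta_1$. On the interior bins, $k\le k(t_1)\le\omega^2$ with $\omega=\sqrt2/\Delta_1$. Hence
\begin{equation}\label{eq:sig}
\omega^{-1}\tanh(\omega\Delta_j/2)\le\sigma_{j-1}\le\Delta_j/2,\qquad2\le j\le n-1 .
\end{equation}
For $j=2$, this gives $\Delta_2\ge\frac23\Delta_1$ and $\tanh(\omega\Delta_2/2)\le0.5403$. The latter implies $\omega^2\Delta_2^2\le1.47$, so Lemma~\ref{lem:bin}(ii) gives the bound on $T_2$.

Suppose that $j$ is the smallest index with $\Delta_j>\Delta_1$. By symmetry, $I_j$ is an interior bin and $t_{j-1}\le1/2$. The function $\psi'^2-k\psi^2+2\psi$ has derivative $-k'\psi^2$ inside each bin and equals $\sigma_i^2$ at $t_i$. Since $\psi\le\Delta_1^2/8$ on $[t_1,t_{j-1}]$,
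\[
\sigma_{j-1}^2\le\sigma_1^2+\frac{\Delta_1^4}{64}k(t_1)\le\Big(0.146+\frac1{32}\Big)\Delta_1^2<0.178\,\Delta_1^2 .
\]
But \eqref{eq:sig} gives $\sigma_{j-1}^2\ge\frac12\tanh^2(1/\sqrt2)\Delta_1^2>0.185\,\Delta_1^2$, a contradiction.
\end{proof}

\emph{Step 1: Removing a bin.} For each $i$, we slide the edges until $I_i$ disappears, using the map
\[
A_i(t)=\begin{cases}t/(1-\Delta_i),&t\le t_{i-1},\\(t-\Delta_i)/(1-\Delta_i),&t\ge t_i.\end{cases}
\]
The intervals $A_i(I_j)$, $j\ne i$, form a partition into $N$ bins. Put $T_{ij}=(1-\Delta_i)^3T(A_i(I_j))$. Then
\[
(1-\Delta_i)^3D_N\le L^3\sum_{j\ne i}T_{ij}.
\]
By Jensen's inequality, $\sum_i(1-\Delta_i)^3\ge N^3/n^2$. Summing over $i$ therefore yields
\begin{equation}\label{eq:avg}
\frac{N^3}{n^2}D_N\le ND_n+L^3\sum_{j=1}^nW_j,\qquad W_j:=\sum_{i\ne j}(T_{ij}-T_j).
\end{equation}
It remains to prove that $\sum_jW_j<0$.

\emph{Step 2: The effect on one bin.} On $I_j$, the function $\tilde\psi=(1-\Delta_i)^2\,\psi_{A_i(I_j)}\circ A_i$ has integral $T_{ij}$. It solves \eqref{eq:ode} with the potential $k_i=(1-\Delta_i)^{-2}\,k\circ A_i$. Testing the equation for $\psi$ against $\tilde\psi$ gives
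\[
T_{ij}=\int_{I_j}(\psi'\tilde\psi'+k\psi\tilde\psi)\le\frac12\int_{I_j}(\tilde\psi'^2+k_i\tilde\psi^2)+\frac12\int_{I_j}\Big(\psi'^2+\frac{k^2}{k_i}\psi^2\Big).
\]
The first term on the right equals $T_{ij}/2$. By \eqref{eq:energy},
\begin{equation}\label{eq:change}
T_{ij}-T_j\le\int_{I_j}\Big(\frac k{k_i}-1\Big)k\psi^2 .
\end{equation}

Let $t\in I_j$. If $i>j$, then Lemma~\ref{lem:k}(ii) gives
\[
\frac{k(t)}{k_i(t)}=\frac{h(t)}{h(A_it)}\le(1-\Delta_i)^{-2/7}\le1+\frac27\,\frac{\Delta_i}{1-\Delta_i}.
\]
Since $\Delta_i\le\Delta_1$ and $\sum_{i>j}\Delta_i\le1-\Delta_1$, it follows that
\begin{equation}\label{eq:right}
\sum_{i>j}\Big(\frac{k(t)}{k_i(t)}-1\Big)\le\frac27 .
\end{equation}
If $i<j$ and $t\le1/2$, then $A_it\le t$, and Lemma~\ref{lem:k}(iii) gives
\[
\frac{k(t)}{k_i(t)}\le(1-\Delta_i)^2\,\frac{A_it\,(1-A_it)}{t(1-t)}=1-\frac{\Delta_i}t .
\]
For $j\ge2$ we have $t\le t_{j-1}+\Delta_1\le2t_{j-1}$. Thus, for $t\le1/2$,
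\begin{equation}\label{eq:left}
\sum_{i<j}\Big(\frac{k(t)}{k_i(t)}-1\Big)\le-\frac{t_{j-1}}t\le-\frac12 .
\end{equation}

\emph{Step 3: Summation.} Let $3\le j\le n-2$. The sum of \eqref{eq:right} and \eqref{eq:left} is negative for $t\le1/2$, and the mirror argument covers $t\ge1/2$. So $W_j\le0$ by \eqref{eq:change}.

For the first bin, \eqref{eq:change} and \eqref{eq:right} give $W_1\le\frac27E_1$. When $I_1$ is removed, $I_2$ becomes an end bin, so $T_{12}\le\alpha\Delta_2^3$ by Lemma~\ref{lem:bin}(iii). For $n\ge4$, we thus have
\begin{equation}\label{eq:ends}
W_1+W_2\le\tfrac27(E_1+E_2)+\alpha\Delta_2^3-T_2 .
\end{equation}
Put $\tau=T_2/\Delta_2^3\ge0.0726$. Lemmas~\ref{lem:bin} and~\ref{lem:len} give $E_1\le\frac{27}{8\cdot48}\Delta_2^3$ and $E_2\le(\tau-12\tau^2)\Delta_2^3$. The right side of \eqref{eq:ends}, divided by $\Delta_2^3$, is therefore at most
\[
\frac27\cdot\frac{27}{384}+\alpha-\frac57\tau-\frac{24}7\tau^2<0.0201+0.0487-0.0699<0 .
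\]
By symmetry, $W_{n-1}+W_n<0$ as well. For $n=3$, we have $W_3=W_1$ and $W_2\le2(\alpha\Delta_2^3-T_2)$, so $W_1+W_2/2$ obeys the same negative bound. In all cases $\sum_jW_j<0$, and \eqref{eq:avg} gives $N^2D_N<n^2D_n$. \hfill\qed

\subsection{Proof of Theorem~\ref{thm:plane}}\label{pf:plane}

Write $G=G_6$. Throughout, $c$ and $C$ are positive absolute constants, $N$ is large, and $B(x,r)$ is a disc. We begin with a quantitative form of Theorem~\ref{thm:FT}.

Let $V$ be a convex polygon, possibly unbounded, with $n$ sides and with $0$ in its interior. Put
\[
P=V\cap[-5,5]^2,\qquad e(P)=1+\int_P\Big(\frac{|\xi|^2}G-2\Big)d\xi .
\]
If $V$ is a hexagon contained in the square, let $\delta(V)$ be its Hausdorff distance to the nearest regular hexagon of unit area centered at $0$, truncated at $1$. Otherwise let $\delta(V)=1$.

\begin{lemma}\label{lem:shape}
We have $e(P)+0.006\,(n-6)\ge c\,\delta(V)^2$.
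\end{lemma}

\begin{proof}
Suppose first that $V$ is not contained in the square. Let $p$ be a point of $P$ of largest norm, so that $|p|\ge5$. The set $(3p+P)/4\subset P$ has area $|P|/16$, and its points have norm at least $5/2$. Hence $\int_P|\xi|^2\ge\frac{25}{64}|P|>2G|P|$, and $e(P)\ge1$.

Now let $V=P$. Theorem~\ref{thm:FT} gives
\[
e(P)\ge1+\frac{G_n}G|P|^2-2|P|\ge1-\frac G{G_n}.
\]
For $n=3,4,5,7$, the right side exceeds $0.166$, $0.037$, $0.009$ and $-0.004$, respectively. For $n\ge8$ it exceeds $1-2\pi G>-0.008$. This settles $n\ne6$.

The convex polygons with at most six sides that contain $0$ and lie in the square form a compact family, if degenerate ones are included. On this family $e$ is continuous and nonnegative, and it vanishes only at the centered regular hexagons of unit area. It therefore suffices to treat hexagons close to these.

Cut such a hexagon into twelve right triangles, using the rays from $0$ to its vertices and the perpendiculars from $0$ to its sides. Let $\theta_m$ be their angles at $0$ and $p_m$ the lengths of the perpendiculars. With $\gamma(\theta)=\tan\theta+\frac13\tan^3\theta$,
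\begin{align*}
e(P)&=1+\sum_{m=1}^{12}\Big(\frac{\gamma(\theta_m)}{4G}p_m^4-p_m^2\tan\theta_m\Big)\\
&=1-G\sum_{m=1}^{12}q(\theta_m)+\sum_{m=1}^{12}\frac{\gamma(\theta_m)}{4G}\Big(p_m^2-\frac{2G\tan\theta_m}{\gamma(\theta_m)}\Big)^2,
\end{align*}
where
\[
q(\theta)=\frac{3\sin2\theta}{2(2+\cos2\theta)},\qquad q''(\theta)=-\frac{12\sin2\theta\,(1-\cos2\theta)}{(2+\cos2\theta)^3}.
\]
We have $\sum\theta_m=2\pi$, $12Gq(\pi/6)=1$ and $q''(\pi/6)<0$. So $e(P)$ is at least a constant times the sum of the squared deviations of the $\theta_m$ and $p_m$ from their regular values. That sum is at least $c\,\delta(V)^2$.
\end{proof}

\emph{Step 1: The excess.} Let $Y=\{y_1,\dots,y_N\}$ be any codebook of distinct points, with distortion $D$. Let $V_i$ be the Voronoi cell of $y_i$ and $n_i$ its number of sides. The adjacency graph of the cells is planar, so $\sum_in_i\le6N$. Define
\[
\rho(x)=\frac N{4\pi}e^{-|x|^2/4},\qquad H(x)=\frac{\rho(x)^2\dist(x,Y)^2}G-2\rho(x).
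\]
Since $\int\rho=N$ and the source density equals $8\pi\rho^2/N^2$,
\[
\mathcal E:=N\Big(\frac{ND}{Q(2)}-1\Big)=N+\int_{\R^2}H .
\]
We must show that $\mathcal E\ge cN^{1/3}$.

Let $\ell=\rho^{-1/2}$ and $\ell_i=\ell(y_i)$. Let $R=O(\sqrt{\log N})$ be the radius at which $\ell=1/\log N$. Call $y_i$ \emph{inner} if $|y_i|\le R$, and let $N_{\rm out}$ be the number of other codepoints. For an inner point, put
\[
P_i=V_i\cap\big(y_i+\ell_i[-5,5]^2\big),\qquad\delta_i=\delta\big((V_i-y_i)/\ell_i\big),\qquad\epsilon_i=\ell_i(1+|y_i|).
\]
Note that $\epsilon_i\to0$ uniformly. Let $U$ be the complement of the union of the $P_i$.

We claim that $\dist(x,Y)\ge\ell(x)$ whenever $x\in U$ and $|x|\le R-1/\log N$. Otherwise the nearest codepoint $y_i$ is within $\ell(x)\le1/\log N$ of $x$. It is then inner, and $\ell(x)=(1+o(1))\ell_i$. This forces $x\in P_i$, a contradiction.

At these points, $H\ge(1/G-2)\rho\ge\rho$. Everywhere $H\ge-2\rho$, and the integral of $\rho$ over $|x|>R-1/\log N$ is $O(\log^2N)$. Therefore
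\begin{equation}\label{eq:E1}
\mathcal E\ge\sum_{\rm inner}e_i+N_{\rm out}+\int_{U\cap B(0,1)}\rho-C\log^2N,\qquad e_i:=1+\int_{P_i}H .
\end{equation}

\emph{Step 2: The variation of the density.} For $\xi\in[-5,5]^2$,
\[
\frac{\rho(y_i+\ell_i\xi)}{\rho(y_i)}=1-\tfrac12\ell_i\,y_i\cdot\xi+O(\epsilon_i^2).
\]
With $\hat P_i=(P_i-y_i)/\ell_i$, this gives
\[
e_i=e(\hat P_i)-\ell_i\,y_i\cdot\int_{\hat P_i}\xi\Big(\frac{|\xi|^2}G-1\Big)d\xi+O(\epsilon_i^2).
\]
The integral vanishes for a centered regular hexagon, so it is $O(\delta_i)$. Lemma~\ref{lem:shape} and Young's inequality give
\begin{equation}\label{eq:ei}
e_i+0.006\,(n_i-6)\ge c\,\delta_i^2-C\epsilon_i^2 .
\end{equation}

Fix a small absolute constant $\delta_0$, and call an inner point \emph{regular} if $\delta_i<\delta_0$. For the other inner points, the last term of \eqref{eq:ei} is absorbed by the preceding one when $N$ is large. A regular point has $|V_i|\ge\ell_i^2/2$ and $V_i\subset B(0,R+1)$. So the sum of $\epsilon_i^2$ over regular points is $O(R^4)=O(\log^2N)$. Finally, $\sum_{\rm inner}(n_i-6)\le6N_{\rm out}$. Substituting in \eqref{eq:E1}, we obtain
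\begin{equation}\label{eq:E2}
\mathcal E\ge c\sum_{\rm inner}\delta_i^2+\int_{U\cap B(0,1)}\rho-C\log^2N .
\end{equation}

\emph{Step 3: Every small disc contributes.} Let $r=N^{-1/6}$, so that $\ell$ is comparable to $r^3$ on $B(0,2)$. For a disc $B=B(x_0,4r)\subset B(0,1)$, put
\[
\eta^2=\sum_{y_i\in B}\delta_i^2+\int_{U\cap B}\rho .
\]
We claim that $\eta\ge c$. We may assume that $\eta<\delta_0$, so that every codepoint in $B$ is regular.

Every point of $B(x_0,3r)$ is within $Cr^3$ of a codepoint. Otherwise $U\cap B$ would contain a disc of $\rho$-mass greater than $1$. Hence $B(x_0,2r)$ is covered by Delaunay cells of diameter $O(r^3)$ whose vertices are regular codepoints.

Identify $\R^2$ with $\mathbb C$. The six neighbors of a regular point $y_i$ are its reflections in the sides of $V_i$. They therefore have the form
\begin{equation}\label{eq:nbr}
y_i+\ell_i\big(s\,\nu_i\,e^{\mathrm i m\pi/3}+O(\delta_i)\big),\qquad m=0,\dots,5,
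\end{equation}
where $s=(2/\sqrt3)^{1/2}$ and $|\nu_i|=1$. The angles of $V_i$ are close to $2\pi/3$, so exactly three Voronoi cells meet at each vertex under consideration. Thus the Delaunay cells are triangles, and six of them surround each codepoint in $B(x_0,2r)$.

Give each triangle the metric of an equilateral triangle of side $s$. The total angle at each vertex is then $2\pi$, so this metric is flat. Since $B(x_0,2r)$ is simply connected, it has a developing map. This is a Lipschitz map $\Psi:B(x_0,2r)\to\mathbb C$ that agrees on each triangle with an orientation-preserving affine map onto an equilateral triangle of side $s$.

On a triangle with vertex $y_i$, \eqref{eq:nbr} shows that the linear part of $\Psi$ is $\ell_i^{-1}$ times a rotation, up to an error $O(\delta_i/\ell_i)$. On the same triangle, $\sqrt\rho=\ell_i^{-1}+O(1)$. The triangle has area $O(\ell_i^2)$. Summing over triangles gives
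\begin{equation}\label{eq:strain}
\int_{B(x_0,2r)}\Big(|\bar\partial\Psi|^2+\big(|\partial\Psi|-\sqrt\rho\big)^2\Big)\le C(\eta^2+r^2).
\end{equation}

Extend $\bar\partial\Psi$ by zero outside $B(x_0,2r)$, and let $\Psi_0$ be its Cauchy transform. Then $\Psi-\Psi_0$ is holomorphic in the disc. Moreover $\|\partial\Psi_0\|_2=\|\bar\partial\Psi\|_2$, since the Beurling transform is an isometry of $L^2$. Put $\zeta=x-x_0$ and define the holomorphic function
\[
F(\zeta)=\rho(x_0)^{-1/2}\,e^{\bar x_0\zeta/4}\,\partial(\Psi-\Psi_0)(x_0+\zeta).
\]
Since $\sqrt{\rho(x)}=\sqrt{\rho(x_0)}\,|e^{-\bar x_0\zeta/4}|\,e^{-|\zeta|^2/8}$, the estimate \eqref{eq:strain} implies
\[
\big\|\,|F|-e^{-|\zeta|^2/8}\big\|_{L^2(B(0,2r))}\le Cr^3(\eta+r).
\]
So on each of $B(0,r)$ and $B(0,2r)$, the averages of $|F|$ and $e^{-|\zeta|^2/8}$ differ by at most $Cr^2(\eta+r)$.

The function $|F|$ is subharmonic, so its average over the smaller disc is at most its average over the larger one. For $e^{-|\zeta|^2/8}$, the average over the smaller disc is larger by $\frac3{16}r^2+O(r^4)$. Hence
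\[
\tfrac3{16}-O(r^2)\le C(\eta+r),
\]
which proves the claim.

The unit disc contains at least $cr^{-2}=cN^{1/3}$ disjoint discs of radius $4r$. Applying the claim to each of them in \eqref{eq:E2} gives $\mathcal E\ge cN^{1/3}-C\log^2N$. As the codebook was arbitrary, the theorem follows. \hfill\qed

\end{document}
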